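\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\newcommand{\p}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}'}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\pr}{pr}

\title{Convolution of valuations via closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a Lie group $G$ act transitively on a manifold $M$. Alesker and Bernig proved that the compactly supported tame valuations on $G$ form a convolution algebra, which acts on the smooth, the tame and the generalized valuations on $M$. We give a short proof of this theorem.

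A generalized valuation is encoded by one closed form on the cotangent bundle, and the convolution becomes the integral over $G$ of a wedge product. Associativity is then Fubini's theorem, and regularity and continuity come from one wave front estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}

Valuations are finitely additive functionals on sets, such as the volume and the Euler characteristic $\chi$. On a vector space, Minkowski addition induces a product of smooth translation invariant valuations. This is the convolution of Bernig and Fu \cite{BF}, which governs the additive kinematic formulas.

Alesker's theory \cite{A2,A4,AF} attaches to a manifold $X$ a space $\V^\infty(X)$ of smooth valuations and a larger space $\V^{-\infty}(X)$ of generalized valuations. These have an exterior product, as well as a product and a push-forward which are defined under conditions on wave fronts \cite{Aint,ABprod}. Given an action $a:G\times M\to M$ of a Lie group, Alesker and Bernig \cite{ABconv} set
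\begin{displaymath}
 \mu*\psi:=a_*(\mu\boxtimes\psi),\qquad \mu\in\V^{-\infty}(G),\ \psi\in\V^{-\infty}(M),
\end{displaymath}
whenever the push-forward exists. Bernig, Faifman and Kotrbat\'y found an explicit formula for invariant smooth valuations on compact groups \cite{BFK} and applied it to volumes of tubes \cite{BFKtubes}. Bernig and Lebovici \cite{BL} related this operation to the convolution of constructible functions.

\subsection{Results of the present paper}

Write $\V^{-\infty}_t$ for the tame valuations (Definition \ref{def_tame}) and $\V^{-\infty}_{c,t}$ for those with compact support. We give a new proof of the main theorem of \cite{ABconv}.

\begin{MainTheorem}[Alesker--Bernig] \label{thm_main}
Suppose that the action is transitive. Then $\mu*\psi$ exists for all $\mu\in\V^{-\infty}_{c,t}(G)$ and $\psi\in\V^{-\infty}(M)$, and its support lies in $\spt\mu\cdot\spt\psi$. Convolution makes $\V^{-\infty}_{c,t}(G)$ an associative algebra, and each of $\V^{-\infty}(M)$, $\V^{-\infty}_t(M)$, $\V^\infty(M)$ a module over it. The multiplication and the three module maps are jointly sequentially continuous.
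\end{MainTheorem}

The arXiv version of \cite{ABconv} prints $\V_c^{-\infty}(M)$ as the target. Since $\{e\}*\psi=\psi$, this requires $\psi$ to have compact support, and then it follows from the inclusion of supports.

A generalized valuation on $X$ is a pair of currents, $C$ on $X$ and $T$ on the cosphere bundle. Alesker and Bernig compute the current $T$ of a convolution, which determines the convolution only up to a locally constant multiple of $\chi$. They remove this ambiguity with partitions of unity in the algebra of valuations and a density theorem for valuations with prescribed wave fronts. The density theorem rests on a case-by-case study of the product on a blow-up space.

We use none of these tools. We call a closed generalized form on $T^*X$ a \emph{model} of $(C,T)$ if it equals $T$ at infinity and its integral over the fibres is $C$. The characteristic cycle is one model, but we are free to smooth it near the zero section. Let $k=\dim G$, identify $T^*G=G\times\g^*$ by right translations, and let $J:T^*M\to\g^*$ be the moment map. We obtain a formula for the whole convolution.

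\begin{MainTheorem} \label{thm_formula}
Suppose that the action is transitive. Let $L$ be a tame model of $\mu\in\V^{-\infty}_{c,t}(G)$, supported over a compact subset of $G$, and let $S$ be any model of $\psi\in\V^{-\infty}(M)$. Then $\mu*\psi$ exists, and
\begin{equation} \label{eq_star}
 (L\star S)(\zeta):=(-1)^k\int_{g\in G}L(g,J\zeta)\wedge S(g^{-1}\zeta),\qquad \zeta\in T^*M,
\end{equation}
is a model of it.
\end{MainTheorem}

No result of \cite{ABconv} is assumed. Apart from standard wave front calculus, we quote only the description of valuations by forms and currents and the basic properties of the operations which occur in the definition of $\mu*\psi$.

Several ideas have earlier sources. The transversality arguments in Proposition \ref{prop_push} and Lemma \ref{lem_star}(i) are those of \cite{ABconv}, and at infinity \eqref{eq_star} is their formula for $T$. Operations on characteristic cycles are due to Kashiwara and Schapira \cite[Ch.~9]{KS}, and these cycles are used for valuations in \cite{AF,BL}. For translation invariant valuations, Faifman and Wannerer \cite{FW} work with a single homogeneous current, and convolution is a wedge product in \cite{BF,Ber}. Formula \eqref{eq_star} is a convolution over the cotangent groupoid of $G$; wave fronts of groupoid convolutions are studied in \cite{LMV}. Lemma \ref{lem_tame} is a fibrewise version of de Rham's regularization \cite{dR}. What we add is the use of non-conic models, and with it Theorem \ref{thm_formula}.

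\subsection{Plan of the paper}

Section \ref{sec_currents} lists the rules for wave fronts. Models are introduced in Section \ref{sec_genvals}. Section \ref{sec_operations} recalls the operations on valuations and expresses the push-forward as a limit. Both theorems are proved in Section \ref{sec_convolution}, and Section \ref{sec_vector} contains an example.

\section{Currents and wave fronts} \label{sec_currents}

A \emph{generalized form} is a differential form with distribution coefficients, that is, a current. An expression such as $L(g,J\zeta)$ denotes the pull-back of $L$ under the map shown in its argument. Cones are closed and do not meet the zero section. For a submanifold $Z$, let $\Con(Z)$ be the cone of its non-zero conormal covectors.

Let $\D_\Gamma$ be the space of generalized forms with wave front in the cone $\Gamma$, with H\"ormander's notion of convergence. This is $C^\infty$ convergence if $\Gamma$ is empty, and weak convergence if $\Gamma$ contains all non-zero covectors. We use the following facts \cite[\S8.2]{H}, \cite[Ch.~VI, \S3]{GS}. All maps in the list are (jointly) sequentially continuous.
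\begin{enumerate}
\item[(W1)] If $f$ is smooth and $df^*$ annihilates no element of $\Gamma$, then $f^*$ maps $\D_\Gamma$ to $\D_{f^*\Gamma}$.
\item[(W2)] If $\Gamma_1\cap-\Gamma_2=\emptyset$, then the wedge product maps $\D_{\Gamma_1}\times\D_{\Gamma_2}$ to $\D_{\Gamma}$, where $\Gamma=\Gamma_1\cup\Gamma_2\cup(\Gamma_1+\Gamma_2)$.
\item[(W3)] Let $K\subset F$ be compact. Integration over $F$ maps the elements of $\D_\Gamma(F\times Y)$ supported in $K\times Y$ to $\D_{\Gamma'}(Y)$, where $\Gamma'$ consists of those $\beta$ with $(0,\beta)\in\Gamma$ at some point over $K$.
\item[(W4)] Differential operators map $\D_\Gamma$ to itself.
\end{enumerate}
Moreover, smooth forms are sequentially dense in $\D_\Gamma$. In fibre integrals over $G$, the differentials along $G$ are written first.

\section{Generalized valuations on manifolds} \label{sec_genvals}

\subsection{Forms and currents}

Let $X$ be a manifold of dimension $n$ with cosphere bundle $\p_X$. An auxiliary metric identifies $\p_X$ with the unit covectors. We write $\pi$ for the projections of $T^*X$ and $\p_X$ to $X$, $z$ for the zero section, $q:T^*X\setminus\underline 0\to\p_X$ for the quotient map, and $s$ for the map $\xi\mapsto-\xi$.

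Forms describing valuations are twisted by the orientation bundle of $X$, so no orientability is assumed. We orient $T^*X$ by $dx_1\cdots dx_n\,d\xi_1\cdots d\xi_n$ and identify a generalized form $L$ on it with the current $\beta\mapsto\int\beta\wedge L$.

A form $\tau$ on $\p_X$ is \emph{vertical} if $\theta_X\wedge q^*\tau=0$, where $\theta_X$ is the Liouville form. For every $n$-form $\tau$ there is a unique vertical $(n-1)$-form $\nu(\tau)$ such that $R\tau:=\tau+d\nu(\tau)$ is vertical, and $\nu$ is a vector bundle map \cite{Ru}. Thus $R$ is a differential operator which fixes vertical forms, and $R\circ d$ is the Rumin operator.

We recall the following from \cite{A2,A4,ABprod}. A smooth valuation is a functional
\begin{displaymath}
 \phi(P)=\int_{N(P)}\omega+\int_P\varphi,\qquad \omega\in\Omega^{n-1}(\p_X),\ \varphi\in\Omega^n(X),
\end{displaymath}
on compact submanifolds with corners $P$, where $N(P)$ is the cycle of outer conormals. Vertical forms $\omega$ contribute zero. The Fr\'echet space $\V^\infty(X)$ is a quotient of the space of pairs $(\omega,\varphi)$. If $\phi$ has compact support, the pair can be chosen with compact support.

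The space $\V^{-\infty}(X)$ is the weak dual of $\V_c^\infty(X)$. Its elements $\psi$ correspond bijectively to pairs $(C,T)$, where $C$ is an $n$-current on $X$ and $T$ is a Legendrian $(n-1)$-cycle on $\p_X$ with $\pi_*T=\partial C$. The pairing is $\langle\psi,\phi\rangle=\langle T,\omega\rangle+\langle C,\varphi\rangle$. Each $P$ defines the element $\phi\mapsto\phi(P)$, and these elements span a weakly dense subspace.

Let $m(r,\xi)=r\xi$ and $\cone(T)=m_*([0,\infty)\times T)$. This current has boundary $-z_*\pi_*T$, so
\begin{displaymath}
 \CC(\psi):=z_*C+\cone(T)
\end{displaymath}
is closed. It is the \emph{characteristic cycle} of $\psi$. Off the zero section it is the pull-back of a vertical generalized $n$-form on $\p_X$, with which we identify $T$ from now on. For instance,
\begin{displaymath}
 \CC(\chi)=\delta(\xi)\,d\xi,\qquad \CC(\{0\})=(-1)^n\delta(x)\,dx
\end{displaymath}
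in local coordinates. The embedding $\V^\infty(X)\subset\V^{-\infty}(X)$ is given by
\begin{equation} \label{eq_smooth}
 C(x)=\phi(\{x\}),\qquad T=(-1)^ns^*R(d\omega+\pi^*\varphi).
\end{equation}
The sign reflects our conventions. It can be checked on a measure $\varphi$, whose characteristic cycle is $(-1)^n\pi^*\varphi$.

\begin{Definition} \label{def_tame}
A generalized form on $T^*X$ or $\p_X$ is \emph{tame} if its wave front lies in the cone of covectors pulled back from $X$. A generalized valuation $(C,T)$ is \emph{tame} if $T$ is tame.
\end{Definition}

Tame forms converge in the sense of this cone. Tame valuations converge if the $C_j$ converge weakly and the $T_j$ converge as tame forms. In $\V^{-\infty}_{c,t}$ the supports must in addition stay in one compact set.

Let $\Gamma_t$ be the cone of covectors on $T^*X$ which are pulled back from $X$ or based at a point of the zero section. By (W1), $\CC$ is a sequentially continuous map $\V_t^{-\infty}(X)\to\D_{\Gamma_t}$.

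\subsection{Models}

A closed subset of $T^*X$ is \emph{bounded} if $\pi$ is proper on it, and \emph{at infinity} means outside some bounded set. A generalized form is \emph{conic} on a set if it agrees there with the pull-back of a form on $\p_X$.

Since $\dim\p_X=2n-1$, the product of two $n$-forms vanishes wherever both are conic. In particular, an $n$-form $L$ which is conic at infinity has a fibre integral $\pi_*L$, defined by $\langle\pi_*L,\varphi\rangle=\int\pi^*\varphi\wedge L$.

\begin{Definition}
A \emph{model} of $\psi=(C,T)$ is a closed generalized $n$-form $L$ on $T^*X$ such that $L=q^*T$ at infinity and $\pi_*L=C$.
\end{Definition}

A model determines $\psi$, and $\psi$ vanishes on every open set over which the model vanishes. Since $\cone(T)$ has fibre integral zero, $\CC(\psi)$ is a model of $\psi$.

\begin{Lemma} \label{lem_model}
\begin{enumerate}
\item[(i)] If a closed generalized $n$-form $L$ equals $q^*T$ at infinity, with $T$ vertical, then $L$ is a model of a generalized valuation.
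\item[(ii)] Every model of $\psi$ is of the form $L=\CC(\psi)+dE$, where $E$ has bounded support and vanishes over every open set over which $L$ does.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The form $T$ is closed because $L$ is. The current $L-\cone(T)$ has bounded support and boundary $z_*\pi_*T$. Its push-forward $C=\pi_*L$ therefore satisfies $\partial C=\pi_*T$.

(ii) The cycle $L-\CC(\psi)$ has bounded support and push-forward zero. Apply the homotopy formula to $(t,\xi)\mapsto t\xi$, $0\le t\le1$.
\end{proof}

A \emph{test form} is a smooth closed $n$-form $\Omega$ on $T^*X$ which equals $q^*\tau$ at infinity for some $\tau$, not necessarily vertical. Let $[\Omega]$ be the smooth valuation given by
\begin{equation} \label{eq_test}
 \omega=\int_0^\infty\iota_{\partial_r}m^*\Omega\;dr,\qquad\varphi=z^*\Omega .
\end{equation}
By the definition of $\CC$,
\begin{equation} \label{eq_pairing}
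 \langle\psi,[\Omega]\rangle=\int\Omega\wedge\CC(\psi)
\end{equation}
whenever $\spt\psi\cap\pi(\spt\Omega)$ is compact. Put $\check\Omega:=(-1)^ns^*\Omega$.

\begin{Lemma} \label{lem_test}
\begin{enumerate}
\item[(i)] If $\Omega$ is supported over a compact set, then $\langle\psi,[\Omega]\rangle=\int\Omega\wedge L$ for every model $L$ of $\psi$.
\item[(ii)] The currents of $[\Omega]$ are $C=\pi_*\Omega$ and $T=(-1)^ns^*R\tau$. If $\tau$ is vertical, then $\check\Omega$ is a model of $[\Omega]$. Hence a generalized valuation with a smooth model $L$ is the smooth valuation $[\check L]$.
\item[(iii)] The valuation given by $(\omega,\varphi)$ equals $[\Omega]$ for a test form $\Omega$ which is conic on $\{|\xi|\ge1\}$, has vertical $\tau$, and depends continuously on $(\omega,\varphi)$. It is supported over a compact set if $\omega$ and $\varphi$ are.
\end{enumerate}
\end{Lemma}

\begin{proof}
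(i) Combine \eqref{eq_pairing}, Lemma \ref{lem_model}(ii) and Stokes' theorem.

(ii) Cartan's formula applied to \eqref{eq_test} gives $d\omega+\pi^*\varphi=\tau$. By \eqref{eq_pairing}, $[\Omega](\{x\})$ is the integral of $\Omega$ over $T_x^*X$. Now use \eqref{eq_smooth}, and note that $\pi_*\check\Omega=\pi_*\Omega$.

(iii) After replacing $\omega$ by $\omega+\nu(d\omega)$, we may assume that $d\omega$ is vertical. Take $\Omega=\pi^*\varphi+d\big(f(|\xi|)\,q^*\omega\big)$, where $f=0$ near $0$ and $f=1$ on $[\frac12,\infty)$. Then \eqref{eq_test} returns $(\omega,\varphi)$, and $\tau=d\omega+\pi^*\varphi$ is vertical.
\end{proof}

\section{Operations on generalized valuations} \label{sec_operations}

\subsection{Exterior product and pull-back}

The exterior product is defined in \cite[\S2.1]{Aint} by tensor products of currents, followed by transposes of continuous maps of smooth forms. It is therefore separately weakly continuous, and $P_1\boxtimes P_2=P_1\times P_2$ by \cite[Claim~2.1.11]{Aint}. The characteristic cycle of $P_1\times P_2$ is the product of those of the factors, so by density
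\begin{equation} \label{eq_ext}
 \CC(\psi_1\boxtimes\psi_2)=\CC(\psi_1)\wedge\CC(\psi_2)\quad\text{on }T^*X_1\times T^*X_2 .
\end{equation}
With our orientations no sign appears here.

The pull-back under a submersion $f$ is weakly continuous and maps $P$ to $f^{-1}(P)$ \cite[\S3.3]{Aint}. For the projection $p:X_1\times X_2\to X_2$, the same argument gives
\begin{equation} \label{eq_pull}
 \CC(p^*\phi)=\CC(\chi)\wedge\CC(\phi).
\end{equation}

\subsection{Product}

Let $\V^{-\infty}_{\Lambda,\Gamma}(X)$ be the space of pairs $(C,T)$ with $C\in\D_\Lambda$ and $T\in\D_\Gamma$.

\begin{Theorem}[{\cite[Thm.~8.3 and erratum]{ABprod}}] \label{thm_product}
Assume that
\begin{enumerate}
\item[(a)] $\Lambda_1\cap-\Lambda_2=\emptyset$,
\item[(b)] $\Gamma_1\cap-\pi^*\Lambda_2=\emptyset$,
\item[(c)] $\Gamma_2\cap-\pi^*\Lambda_1=\emptyset$,
\item[(d)] no element of $\Gamma_1\cap-\Gamma_2$ is pulled back from $X$,
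\item[(e)] $\Gamma_1\cap-s^*\Gamma_2=\emptyset$.
\end{enumerate}
Then the product of smooth valuations extends to a jointly sequentially continuous map $\V^{-\infty}_{\Lambda_1,\Gamma_1}(X)\times\V^{-\infty}_{\Lambda_2,\Gamma_2}(X)\to\V^{-\infty}(X)$.
\end{Theorem}

Condition (e) is usually written on $\p_X\times_X\p_X$. It says that no element of $\Gamma_1\times\Gamma_2$ vanishes on the graph of $s$, which is the form given above.

The support of a product lies in the intersection of the supports. The integral of a compactly supported generalized valuation is its pairing with $\chi$. If $\Theta$ is smooth and the supports meet in a compact set, then $\int\Psi\cdot\Theta=\langle\Psi,\Theta\rangle$.

\subsection{Push-forward}

Let $f:X\to Y$ be a submersion which is proper on $\spt\Psi$. By definition \cite[\S3.6]{Aint}, $f_*\Psi$ is the generalized valuation given by
\begin{equation} \label{eq_push}
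 \langle f_*\Psi,\phi\rangle=\int\Psi\cdot f^*\phi,\qquad\phi\in\V_c^\infty(Y),
\end{equation}
provided that these products are defined.

We need this only for the projection $p$ from $X=G\times M$ to $M$. Write points of $T^*X$ as $(g,\eta,\zeta)$ with $\eta\in\g^*$ and $\zeta\in T^*M$, and set
\begin{displaymath}
 Z=\{\eta=0\}=G\times T^*M,\qquad\p_Z=G\times\p_M\subset\p_X .
\end{displaymath}
Let $\phi\in\V_c^\infty(M)$. Write $\phi=[\Omega]$ as in Lemma \ref{lem_test}(iii), with $\Omega$ supported over a compact set $B$.

Choose a smooth $k$-form $\rho$ on $\g^*$ with integral $1$ and support in the unit ball. Choose also a smooth positive function $\langle\zeta\rangle$ on $T^*M$ which equals $|\zeta|$ for $|\zeta|\ge1$ and is at most $1$ elsewhere. For $0<\epsilon\le1$ put
\begin{displaymath}
 \Omega_\epsilon=\rho\Big(\frac{\eta}{\epsilon\langle\zeta\rangle}\Big)\wedge\Omega(\zeta),\qquad
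 \Omega_0=\delta(\eta)\,d\eta\wedge\Omega(\zeta).
\end{displaymath}
Each $\Omega_\epsilon$ is a test form on $T^*X$. It is supported in $\{|\eta|\le\epsilon\langle\zeta\rangle\}$ and conic on $\{|\eta|+|\zeta|>2\}$. Applying (W1) to the submersion $\eta/\langle\zeta\rangle$ gives
\begin{equation} \label{eq_approx}
 \Omega_\epsilon\to\Omega_0\quad\text{in }\D_{\Con(Z)}\qquad(\epsilon\to0).
\end{equation}

\begin{Proposition} \label{prop_push}
Let $\Psi=(C,T)\in\V^{-\infty}(X)$ be supported in $K\times M$ with $K$ compact, and let $\WF(T)\cap\Con(\p_Z)=\emptyset$. Then $\Psi\cdot p^*\phi$ is defined, and
\begin{displaymath}
 \int\Psi\cdot p^*\phi=\lim_{\epsilon\to0}\int\Omega_\epsilon\wedge\CC(\Psi).
\end{displaymath}
\end{Proposition}

\begin{proof}
Put $\Lambda_1=\WF(C)$, $\Gamma_1=\WF(T)$, $\Lambda_2=\emptyset$ and $\Gamma_2=\Con(\p_Z)$. Conditions (a) and (b) are void. Since $\p_Z\to X$ is a submersion, no element of $\Gamma_2$ is pulled back from $X$, which gives (c) and (d). Since $-s^*\Gamma_2=\Gamma_2$, condition (e) is the hypothesis.

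We claim that $[\Omega_\epsilon]\to p^*\phi$ in $\V^{-\infty}_{\emptyset,\Gamma_2}(X)$. Write $\Omega_\epsilon=q^*\tau_\epsilon$ at infinity, for $0\le\epsilon\le1$. Applying (W1) to $\eta/|\zeta|$ shows that $\tau_\epsilon\to\tau_0$ in $\D_{\Gamma_2}$. By \eqref{eq_pull} and Lemma \ref{lem_test}(ii), the form $\check\Omega_0=\delta(\eta)\,d\eta\wedge\check\Omega$ is a model of $p^*\phi$. In particular $\tau_0$ is vertical, so (W4) gives $R\tau_\epsilon\to R\tau_0=\tau_0$. Moreover, $\pi_*\Omega_\epsilon$ equals the smooth function $(\pi_*\Omega)\circ p$ for all $\epsilon\geq0$. The claim now follows from Lemma \ref{lem_test}(ii).

By Theorem \ref{thm_product}, $\Psi\cdot p^*\phi$ is defined and is the limit of $\Psi\cdot[\Omega_\epsilon]$. All these products are supported in $K\times B$, so their integrals converge. It remains to apply \eqref{eq_pairing}.
\end{proof}

\section{Convolution of generalized valuations} \label{sec_convolution}

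From now on the action is transitive. The group acts on $T^*M$ by cotangent lifts. The equivariant moment map is given by
\begin{displaymath}
 \langle J\zeta,v\rangle=\Big\langle\zeta,\frac{d}{dt}\Big|_{t=0}\exp(tv)y\Big\rangle,\qquad\zeta\in T_y^*M,\ v\in\g .
\end{displaymath}
By transitivity, $J$ is injective on every fibre.

On $X=G\times M$ we use the coordinates $(g,y)$ with $y=gx$, in which $a$ is the projection $p$. In the original coordinates $(g,x)$, the covector $(g,\eta,\zeta)$ has the components $(g,\eta+J\zeta)\in T^*G$ and $g^{-1}\zeta\in T^*M$. For a generalized $k$-form $L$ on $T^*G$ and a generalized $(\dim M)$-form $S$ on $T^*M$ we therefore set
\begin{displaymath}
 L\boxtimes S:=L(g,\eta+J\zeta)\wedge S(g^{-1}\zeta).
\end{displaymath}
This is a tensor product written in new coordinates, so it is always defined. Equations \eqref{eq_ext} and \eqref{eq_star} become
\begin{displaymath}
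 \CC(\mu\boxtimes\psi)=\CC(\mu)\boxtimes\CC(\psi),\qquad L\star S=(-1)^k\int_G(L\boxtimes S)|_Z .
\end{displaymath}
For compact $K\subset G$, let $\mathcal T_K$ be the space of tame generalized $k$-forms on $T^*G$ supported over $K$.

\begin{Lemma} \label{lem_star}
\begin{enumerate}
\item[(i)] If $L$ is tame near $(g,J\zeta)$, then $\WF(L\boxtimes S)$ does not meet $\Con(Z)$ at the point $(g,0,\zeta)$.
\item[(ii)] For every $G$-invariant cone $\Gamma\subset T^*(T^*M)$, the map
\begin{displaymath}
 \star:\mathcal T_K\times\D_\Gamma(T^*M)\to\D_\Gamma(T^*M)
\end{displaymath}
is defined and jointly sequentially continuous. If $S$ is supported over a closed set $B$, then $L\star S$ is supported over $KB$.
\item[(iii)] If $L_i\in\mathcal T_{K_i}$, then $L_1\star L_2\in\mathcal T_{K_1K_2}$ and $(L_1\star L_2)\star S=L_1\star(L_2\star S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $w(g,\eta,\zeta)=g^{-1}\zeta$. Where $L$ is tame, (W1) and (W2) show that every element of $\WF(L\boxtimes S)$ has the form
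\begin{displaymath}
 \pr_G^*\alpha+w^*\beta,\qquad\alpha\in T^*_gG,\quad\beta\in\WF(S)\cup\underline0,\quad(\alpha,\beta)\ne0 .
\end{displaymath}
The map $(\pr_G,w)$ restricts to a diffeomorphism $Z\to G\times T^*M$. Hence such a covector does not vanish on $Z$, which is (i). Its component along the factor $T^*M$ of $Z$ is the translate $g\beta$. So (ii) follows from (W1)--(W3), the statement on supports being clear from \eqref{eq_star}.

The first claim of (iii) is (ii) for $M=G$ and the cone of covectors pulled back from $G$. For the second, let the forms first be smooth. By Fubini's theorem, the equivariance of $J$ and the substitution $g=g_1g_2$, both sides equal
\begin{displaymath}
 \int_{G\times G}L_1(g_1,J\zeta)\wedge L_2\big(g_2,J(g_1^{-1}\zeta)\big)\wedge S(g_2^{-1}g_1^{-1}\zeta)
\end{displaymath}
up to signs which depend only on $k$. By density and (ii), the two sides agree up to a fixed sign for all $L_1,L_2,S$; here the $L_i$ are approximated over compact neighbourhoods of the $K_i$. The tame form $\CC(\{e\})=(-1)^k\delta_e(g)\,dg$ acts as the identity, so this sign is $+$.
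\end{proof}

The characteristic cycle of a tame valuation need not be tame along the zero section. An average in the fibres repairs this.

\begin{Lemma} \label{lem_tame}
Every $\mu\in\V^{-\infty}_{c,t}(G)$ has a tame model $L_\mu$ supported over $\spt\mu$. The map $\mu\mapsto L_\mu$ is linear and sequentially continuous, and $L_\mu$ is conic outside a bounded set which does not depend on $\mu$.
\end{Lemma}

\begin{proof}
Choose a real function $b\in C_c^\infty(\g^*)$ with $b(0)\ne0$. For small $v\in\g^*$, the map $\eta\mapsto\eta+b(\eta)v$ is an orientation preserving diffeomorphism. Let $\sigma$ be a smooth probability measure supported in a small ball of such $v$, and set
\begin{displaymath}
 L_\mu=\int\CC(\mu)\big(g,\eta+b(\eta)v\big)\,d\sigma(v),
\end{displaymath}
the pull-back being taken for each fixed $v$. This form is closed, has the same fibre integral as $\CC(\mu)$, and equals $\CC(\mu)$ for $\eta\notin\spt b$. So it is a model of $\mu$.

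Let $(\alpha,\gamma)\in\Gamma_t$ be a covector at $(g,\eta+b(\eta)v)$, with $\gamma$ its component along $\g^*$. Its pull-back to the space of triples $(g,\eta,v)$ has $v$-component $b(\eta)\gamma$. By (W3) it contributes to $\WF(L_\mu)$ only if $b(\eta)\gamma=0$. If $b(\eta)\ne0$, this means $\gamma=0$. If $b(\eta)=0$, then the base point $(g,\eta)$ is off the zero section, and $\gamma=0$ by the definition of $\Gamma_t$. Hence $L_\mu$ is tame, and continuity follows from (W1) and (W3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_formula}]
Let $L\in\mathcal T_K$ and put $\Psi=\mu\boxtimes\psi$.

\emph{Step 1: $L\star S$ is a model of some generalized valuation $\psi'$.} It is closed because $L$ and $S$ are. Consider the maps $u(g,\zeta)=(g,J\zeta)$ and $w(g,\zeta)=g^{-1}\zeta$ on $Z$. They are linear and injective on fibres, so they descend to the cosphere bundles. For the same reason, if $\zeta$ lies outside a suitable bounded set and $g\in K$, then $L$ is conic near $u(g,\zeta)$ and $S$ is conic near $w(g,\zeta)$. Hence $L\star S$ is conic outside that set.

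Since $(u,w)$ is the map $da^*$, we have $\theta_M=u^*\theta_G+w^*\theta_M$ on $Z$. At infinity $\theta_G\wedge L=0$ and $\theta_M\wedge S=0$, and therefore $\theta_M\wedge(L\star S)=0$. Lemma \ref{lem_model}(i) gives $\psi'$.

\emph{Step 2: the products in \eqref{eq_push} are defined.} If $\zeta\ne0$ then $J\zeta\neq0$, so $\CC(\mu)$ is tame near $(g,J\zeta)$. By Lemma \ref{lem_star}(i), $\WF(\CC(\Psi))$ does not meet $\Con(Z)$ off the zero section. This is the hypothesis of Proposition \ref{prop_push}. For $\phi=[\Omega]\in\V_c^\infty(M)$, with $B$ and $\Omega_\epsilon$ as there, we get
\begin{equation} \label{eq_limit}
 \int\Psi\cdot a^*\phi=\lim_{\epsilon\to0}\int\Omega_\epsilon\wedge\CC(\Psi).
\end{equation}

\emph{Step 3: $\CC(\Psi)$ may be replaced by $L\boxtimes S$ in \eqref{eq_limit}.} Write $L=\CC(\mu)+dE$ and $S=\CC(\psi)+dE'$ as in Lemma \ref{lem_model}(ii). Then
\begin{displaymath}
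 L\boxtimes S-\CC(\Psi)=dF,\qquad F=E\boxtimes\CC(\psi)+(-1)^kL\boxtimes E',
\end{displaymath}
where $\boxtimes$ is given by the same formula in all degrees.

There is a constant $r$ such that, over $G\times B$, each point of $\spt F$ has $g\in K$ and satisfies $|\eta+J\zeta|\le r$ or $|\zeta|\le r$. Choose $0<c\le1$ with $|J\zeta|\ge2c|\zeta|$ over $B$. If $\epsilon\le c$, then $|\eta+J\zeta|\ge c|\zeta|$ at all points of $\spt\Omega_\epsilon$ with $|\zeta|\ge1$. Hence $\spt F\cap\spt\Omega_\epsilon$ lies in a compact set independent of $\epsilon\le c$, and $\int\Omega_\epsilon\wedge dF=0$ by Stokes' theorem.

\emph{Step 4: the limit.} The forms $\Omega_\epsilon\wedge\CC(\Psi)$ vanish for $|\eta|+|\zeta|>2$. Together with Step 3, this shows that the forms $\Omega_\epsilon\wedge(L\boxtimes S)$, $\epsilon\le c$, are supported in one compact set. By Lemma \ref{lem_star}(i), \eqref{eq_approx} and (W2) we may pass to the limit:
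\begin{displaymath}
 \int\Psi\cdot a^*\phi=\int_{T^*X}\Omega_0\wedge(L\boxtimes S)=\int_{T^*M}\Omega\wedge(L\star S)=\langle\psi',\phi\rangle .
\end{displaymath}
The second equality holds because $\delta(\eta)\,d\eta$ restricts the integrand to $Z$; the sign $(-1)^k$ in \eqref{eq_star} comes from exchanging $d\eta$ and $dg$. The third is Lemma \ref{lem_test}(i). Thus $a_*\Psi$ exists and equals $\psi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_tame} and Theorem \ref{thm_formula}, $\mu*\psi$ exists and has the model $L_\mu\star\CC(\psi)$. This gives bilinearity, and Lemma \ref{lem_star}(ii) gives the inclusion of supports.

\emph{Regularity and continuity.} Let $\mu_j\to\mu$ in $\V^{-\infty}_{c,t}(G)$, and let $\psi_j\to\psi$ in one of the three spaces. We choose a $G$-invariant cone $\Gamma$ and models $S_j\to S$ in $\D_\Gamma$, all conic on $\{|\zeta|\ge1\}$.
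\begin{itemize}
\item For $\V^{-\infty}(M)$, take the characteristic cycles and the cone of all non-zero covectors.
\item For $\V^{-\infty}_t(M)$, take the characteristic cycles and $\Gamma=\Gamma_t$.
\item For $\V^\infty(M)$, lift the sequence to a convergent sequence of pairs of forms. Take the models from Lemma \ref{lem_test}(ii),(iii) and $\Gamma=\emptyset$.
\end{itemize}
By Lemmas \ref{lem_star}(ii) and \ref{lem_tame}, the models $L_{\mu_j}\star S_j$ of $\mu_j*\psi_j$ converge to $L_\mu\star S$ in $\D_\Gamma$. By Step 1 above, they are conic outside one bounded set.

From such a model, $C$ is recovered by integrating over the fibres, and $T$ by averaging along the rays over a shell outside that set. So $\mu_j*\psi_j\to\mu*\psi$ weakly in all cases. In the second case, (W3) shows that the currents $T$ are tame and converge as tame forms. In the third case, Lemma \ref{lem_test}(ii) shows that the convolutions are smooth, and the forms \eqref{eq_test} representing them converge in $C^\infty$.

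Taking $M=G$ and using the inclusion of supports, we see that $\V^{-\infty}_{c,t}(G)$ is closed under convolution and that its multiplication is jointly sequentially continuous.

\emph{Associativity.} Let $L_i=L_{\mu_i}$ and $S=\CC(\psi)$. By Theorem \ref{thm_formula} and Lemma \ref{lem_star}(iii), $L_1\star L_2$ is a tame model of $\mu_1*\mu_2$ supported over a compact set. Applying Theorem \ref{thm_formula} again, we find that
\begin{displaymath}
 (L_1\star L_2)\star S=L_1\star(L_2\star S)
\end{displaymath}
is a model of both $(\mu_1*\mu_2)*\psi$ and $\mu_1*(\mu_2*\psi)$. These valuations are therefore equal.
\end{proof}

\section{Convolution on vector spaces} \label{sec_vector}

As an illustration we recover the explicit formula in \cite[Thm.~2]{ABconv}. The other assertions of that theorem are not treated here.

\begin{Proposition}
Let an $n$-dimensional vector space $V$ act on itself. Let $\phi_i(K)=\mu_i(K+A_i)$ for convex bodies $K$, where the $\mu_i$ are smooth compactly supported measures and the $A_i$ are smooth convex bodies of positive curvature. Then
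\begin{displaymath}
 (\phi_1*\phi_2)(K)=(\mu_1*\mu_2)(K+A_1+A_2).
\end{displaymath}
\end{Proposition}

\begin{proof}
Let $F_i:V^*\to V$ be a smooth map which agrees at infinity with the differential of the support function of $A_i$. Then $\Omega_i=\mu_i(x+F_i(\xi))$ is a test form supported over a compact set. It is vertical at infinity, where $\theta_V=\langle\xi,d(x+F_i(\xi))\rangle$ by homogeneity. At infinity the map $x+F_i(\xi)$ carries $N(K)$ to $\partial(K+A_i)$, so $[\Omega_i]=\phi_i$ by \eqref{eq_pairing} and Stokes' theorem.

The models $\check\Omega_i$ are smooth, hence tame, and $J(y,\xi)=\xi$. Substituting $g'=g+F_1(-\xi)$ in \eqref{eq_star} gives
\begin{align*}
 \check\Omega_1\star\check\Omega_2&=(-1)^n\int_{g\in V}\mu_1\big(g+F_1(-\xi)\big)\wedge\mu_2\big(y-g+F_2(-\xi)\big)\\
 &=(-1)^n(\mu_1*\mu_2)\big(y+(F_1+F_2)(-\xi)\big).
\end{align*}
Since support functions add, this is the model attached to $\mu_1*\mu_2$ and $A_1+A_2$.
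\end{proof}

\end{document}
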